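\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Dm}[2]{\langle #1\rangle_{#2}}
\newcommand{\Bx}[2]{[#1]_{#2}}
\newcommand{\UM}{\mathsf{A}}
\newcommand{\EM}{\mathsf{E}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\itm}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\NNEXP}{\textsc{2-NExpTime}}
\newcommand{\EXPSP}{\textsc{ExpSpace}}

\title{A Dichotomy for Graded Hybrid Logic with\\ Global Modalities and Role Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
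\maketitle

\begin{abstract}
We determine exactly when graded hybrid logic with global modalities, reflexivity, transitivity and role hierarchies is decidable if graded boxes are not confined to simple roles. The criterion, called tameness, can be tested in polynomial time. Under a restriction on reflexive roles that is vacuous for $\mathcal{SHOQ}$, we also obtain tight complexity bounds. Satisfiability is \NNEXP-complete in general. If transitive roles are nested to bounded depth, it is \NEXP-complete for unary and \EXPSP-complete for binary grades.
\end{abstract}

\section{Introduction}

Graded modalities~\cite{Fine} count the successors of a state. Together with nominals, transitive roles and role inclusions they form the description logic $\mathcal{SHOQ}$. Kaminski, Schneider and Smolka~\cite{KSS} add reflexive roles and graded global modalities, and decide the resulting logic in \NEXP{} with a tableau calculus. Their theorem assumes that graded boxes occur only on \emph{simple} roles, that is, roles without transitive subroles. So one cannot bound the number of parts of an object if parthood is transitive.

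Some restriction is necessary~\cite{HST}. Kazakov, Sattler and Zolin~\cite{KSZ} show that two transitive roles and one further role suffice for undecidability. They also prove decidability, without nominals or complexity bounds, for hierarchies whose transitive roles are pairwise comparable and for disjoint unions of such hierarchies. Whether this fragment tolerates nominals is posed as an open problem in~\cite{KSS}. Without inclusions the situation is well understood. The graded logic of one transitive role is \NEXP-complete~\cite{KP}, and $\mathcal{SOQ}$ with counting on transitive roles is decidable~\cite{KS10} and \NEXP-complete~\cite{GIJ}. Inclusions are admitted in~\cite{GIJ} when counting is reduced to functionality. We know of no earlier criterion that separates the decidable hierarchies from the undecidable ones.

We give such a criterion for the full language of~\cite{KSS}, with an arbitrary choice of the roles that may carry graded boxes. Call two of these roles adjacent if they share a subrole. The logic is decidable if and only if, for every connected set of them, the transitive subroles, if any, have a greatest element. This covers the logic of~\cite{KSS} and the fragment of~\cite{KSZ} with nominals, as well as hierarchies that belong to neither. We then determine the complexity, provided reflexivity does not interact with counting on non-simple roles. The \NEXP{} bound of~\cite{KSS} is the case of nesting depth zero. It extends to every bounded depth, but not to the whole fragment of~\cite{KSZ}, which turns out to be \NNEXP-complete.

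Our proofs build on several known ideas. The two-stage model construction via evidence and quasi-evidence, and the idea of expanding each pattern only once, come from~\cite{KS09,KSS}. Truncated successor counts serve as a measure of progress in~\cite{KSZ,KP}. Our closures are a nested form of the relevant successors in~\cite{Gogacz}. The new difficulty is that a state may be shared between counting constraints at several levels of the hierarchy, so that the set of relevant successors becomes infinite. We arrange the roles in a tree and let a copy of a state keep its own successors on only a part of that tree.

We start with the criterion and the main theorems. We then prove the complexity upper bounds, and afterwards remove the restriction on reflexivity, at the price of losing finite models. The lower bounds come last.

\section{Graded Hybrid Logic over a Role Signature}

We consider expressions in negation normal form:
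\[
\varphi ::= p \mid \neg p \mid \dot x \mid \neg\dot x \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \Dm rn\varphi \mid \Bx rn\varphi \mid \EM_n\varphi \mid \UM_n\varphi .
\]
An interpretation has a nonempty set $S$ of states. It maps propositional variables $p$ to subsets of $S$, nominals $x$ to states, and roles $r$ to binary relations. A state satisfies $\Dm rn\varphi$ if more than $n$ of its $r$-successors satisfy $\varphi$, and $\Bx rn\varphi$ if at most $n$ of them violate $\varphi$. The global modalities $\EM_n$ and $\UM_n$ do the same for the relation $S\times S$. The number $n$ is the \emph{grade}. The labeled formulas, edges and equations of~\cite{KSS} are expressible with $\EM_0$ and nominals.

A \emph{signature} $\Sigma$ consists of a finite set of roles, a set of inclusion, transitivity and reflexivity assertions, and a set $G$ of \emph{graded} roles. We write $\sub$ for the preorder generated by the inclusions. A role is \emph{transitive} if it is equivalent to a role asserted to be transitive, \emph{reflexive} if it has a subrole asserted to be reflexive, and \emph{simple} if it has no transitive subrole. Boxes $\Bx rn$ with $n>0$ are allowed only for $r\in G$. Diamonds are unrestricted. An expression is \emph{satisfiable} if it holds at some state of an interpretation that satisfies the assertions.

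We will describe interpretations by their edges. Given a relation $R_r$ for every role $r$, an \emph{$r$-edge} is a pair in some $R_{r'}$ with $r'\sub r$. The \emph{generated interpretation} relates $x$ to $y$ by $r$ if $(x,y)$ is an $r$-edge, or if for some transitive $u\sub r$ there is a nonempty path of $u$-edges from $x$ to $y$. It satisfies the inclusion and transitivity assertions. It satisfies the reflexivity assertions if $R_r$ contains all loops for every reflexive $r$.

\begin{defi}
Two graded roles are \emph{adjacent} if they have a common subrole. A set $X\subseteq G$ is \emph{connected} if it induces a connected subgraph of the adjacency graph. Let $\mathrm{Tr}\,X$ be the set of transitive subroles of members of $X$. The signature is
\begin{itemize}
\item \emph{tame} if for every connected $X$ the set $\mathrm{Tr}\,X$ is empty or has a $\sub$-greatest element;
\item \emph{plain} if no connected set contains both a reflexive role and a non-simple role;
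\item \emph{pure} if every graded role is simple or transitive.
\end{itemize}
Its \emph{rank} is the largest number of roles in a strictly increasing chain in $\mathrm{Tr}\,G$.
\end{defi}

\begin{exa}
The signatures of~\cite{KSS} are those of rank $0$. They are tame, plain and pure. Disjoint unions of hierarchies with pairwise comparable transitive roles are tame. Now let $u,v\sub w$ with all three roles transitive and graded. This signature is tame although $u$ and $v$ are incomparable. It ceases to be tame if we drop the transitivity of $w$ (take $X=\{w\}$), and also if we add a common subrole of $u$ and $v$ (take $X=\{u,v\}$).
\end{exa}

\begin{thm}[Dichotomy]\label{thm:dich}
Satisfiability over $\Sigma$ is decidable if and only if $\Sigma$ is tame. Tameness can be tested in polynomial time. If $\Sigma$ is not tame, undecidability holds already without nominals, with grades at most $1$, and with $\UM_0$ as the only global modality.
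\end{thm}

\begin{thm}[Complexity]\label{thm:compl}
Over tame plain signatures, every satisfiable expression has a finite model. Let such a signature be part of the input, and fix $k\ge1$. Satisfiability is
\begin{enumerate}[\em(1)]
\item \NEXP-complete for rank at most $k$ and unary grades;
\item \NEXP-complete for pure signatures of rank at most $k$ and binary grades;
\item \EXPSP-complete for rank at most $k$ and binary grades;
\item \NNEXP-complete for unbounded rank, with either coding.
\end{enumerate}
\NEXP-hardness holds for every fixed signature of positive rank. The lower bound in \emph{(4)} holds for chains of transitive roles. Neither needs nominals or grades above $1$.
\end{thm}

The upper bounds use a \emph{role tree} $F$ with root $\rho$. The children of $\rho$ are the connected components of $G$. Consider a node $\nu\neq\rho$ given by a connected set $X$. If $\mathrm{Tr}\,X=\emptyset$, then $\nu$ is a leaf, and all roles in $X$ are \emph{placed} at $\nu$. Otherwise $\nu$ is an \emph{inner} node. We choose a greatest $u_\nu\in\mathrm{Tr}\,X$ and place at $\nu$ all $q\in X$ with $u_\nu\sub q$. The children of $\nu$ are the components of the remaining roles. Finally, $\rho$ and every inner node receive an additional empty leaf. We write $\up\nu$ for the set of ancestors of $\nu$, including $\nu$. Ancestors are said to lie above their descendants.

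\begin{lem}\label{lem:tree}
The construction succeeds if and only if $\Sigma$ is tame. In that case every role $r$ has a root-to-leaf branch $\br(r)$ that contains all nodes at which graded superroles of $r$ are placed. If $\Sigma$ is plain and $r$ is reflexive, $\br(r)$ can be chosen to have just two nodes.
\end{lem}

\begin{proof}
Tameness provides the roles $u_\nu$. Conversely, a connected set $X$ stays within a single child until one of its members is placed. If this happens at a leaf, then $\mathrm{Tr}\,X=\emptyset$. If it happens at an inner node $\nu$, then $u_\nu$ is greatest in $\mathrm{Tr}\,X$. The graded superroles of $r$ are pairwise adjacent, so those not yet placed always lie within a single child. If $r$ is reflexive, so are they, and plainness makes their component a leaf. If there are none, we take the empty leaf below $\rho$.
\end{proof}

The construction runs in polynomial time. We fix the branches $\br(r)$ as in the lemma. Note that $r\sub u_\nu$ implies $\nu\in\br(r)$. The roles $u_\nu$ strictly decrease along a branch. Hence the maximal number $H$ of non-leaves on a branch is at most the rank plus one.

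\section{Tame Signatures}

Fix a tame signature and an input expression $\varphi_0$. We replace each nominal by a fresh variable $p$ and conjoin $\EM_0p\land\UM_1\neg p$. We then replace each $\EM_n$ by $\Dm rn$ for a fresh role $r$ without assertions. Both steps preserve satisfiability and unsatisfiability. Let $N\ge1$ be least such that all grades are at most $N$.

\subsection{Types}

A \emph{color} is a subexpression $\psi$ of $\varphi_0$ or its formal complement $\bar\psi$. Let $\ell$ be the number of colors. We work in one of two settings, each given by a set $\Theta$ of thresholds and a set of nodes called \emph{compartments}.
\begin{itemize}
\item In the \emph{fine} setting, $\Theta=\{0,\dots,N\}$ and all nodes but $\rho$ are compartments.
\item In the \emph{coarse} setting, $\Theta$ consists of $0$, $N$ and the grades in $\varphi_0$, and the compartments are the leaves. This setting is used only for pure signatures.
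\end{itemize}

A \emph{type} consists of a set of colors, values $c_\nu(B)\in\Theta\cup\{\infty\}$ for all nodes $\nu$ and colors $B$, and values $\#_\mu(r,B)\in\{0,\dots,N+1\}$ for all roles $r$, compartments $\mu\in\br(r)$ and colors $B$. Put $\#(r,B)=\sum_\mu\#_\mu(r,B)$. A color $B$ is \emph{$\nu$-bounded} if $c_\nu(B)<\infty$. A type must contain exactly one of $\psi,\bar\psi$, and never both $p$ and $\neg p$. It must contain both conjuncts of each of its conjunctions and one disjunct of each of its disjunctions. Its modal colors must satisfy the following conditions:
\begin{align*}
\Dm rn\psi &~\Rightarrow~ \#(r,\psi)>n, &
\Bx r0\psi &~\Rightarrow~ \#(r,\bar\psi)=0, &
\UM_n\psi &~\Rightarrow~ c_\rho(\bar\psi)\le n,
\end{align*}
\begin{equation}\label{eq:box}
\Bx qn\psi,\ n>0,\ q\text{ placed at }\kappa ~\Rightarrow~
c_\kappa(\bar\psi)+\sum_{\text{compartments }\mu\in\up\kappa}\#_\mu(q,\bar\psi)\le n .
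\end{equation}
The number $t$ of types is at most exponential in the input size, even for binary grades.

Let $\mathcal M$ be a model of the assertions with state set $S$. Put $T_\rho=S\times S$, let $T_\nu$ be the interpretation of $u_\nu$ for inner $\nu$, and put $T_\nu=\emptyset$ for leaves. These relations are transitive and decrease along branches. For a compartment $\mu$, let $Y_\mu(z)$ be the set of states that lie outside $T_\mu(z)$ but inside $T_\lambda(z)$ for all compartments $\lambda$ properly above $\mu$. Along every branch, the sets $Y_\mu(z)$ partition $S$.

The \emph{type of a state} $z$ has the colors true at $z$. Its value $c_\nu(B)$ is the least $\theta\in\Theta$ such that $T_\nu(z)$ has at most $\theta$ states of color $B$, or $\infty$ if there is none. Its value $\#_\mu(r,B)$ is the number of $r$-successors of $z$ of color $B$ in $Y_\mu(z)$, truncated at $N+1$. This is indeed a type. Only~\eqref{eq:box} needs comment. If $\kappa$ is a compartment, its left-hand side is the exact number of $q$-successors violating $\psi$. Otherwise $q$ is equivalent to $u_\kappa$, the sum is empty, and $n\in\Theta$.

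We write $c_\nu(z)$ for the vector of the values $c_\nu(B)$ at $z$. Let
\[
K_\nu(z)=\{y\in T_\nu(z)\mid y\text{ has a color that is $\nu$-bounded at }z\}.
\]
Then $|K_\nu(z)|\le\ell N$. The following facts are immediate and will be used throughout. A color that is $\nu$-bounded at $z$ is bounded at $z$ for all nodes below $\nu$. If $zT_\nu y$, then $c_\nu(y)\le c_\nu(z)$ pointwise, and every member of $\{y\}\cup K_\nu(y)$ with a color that is $\nu$-bounded at $z$ lies in $K_\nu(z)$. If moreover $c_\nu(y)=c_\nu(z)$, then $K_\nu(y)\subseteq K_\nu(z)$, with equality in the fine setting.

\subsection{Evidence}

We now consider structures made of \emph{points}. Each point $x$ has a type and a set $V_\nu(x)$ of points for every node $\nu$. For every compartment $\mu$ it has a finite set of \emph{$\mu$-targets}. Each of these is \emph{labeled} with a set of roles $r$ such that $\mu\in\br(r)$. An inner node $\kappa$ \emph{governs} a $\mu$-target if $\kappa$ is a compartment properly above $\mu$, or if the target has a label $r\sub u_\kappa$. The set $V_\kappa(x)$ will contain all points of $\kappa$-bounded color that $x$ reaches through $u_\kappa$.

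The structure is \emph{evident} if the following conditions hold for all points $x$, nodes $\nu$, compartments $\mu$ and colors $B$. The values $c$ and $\#$ refer to the type of $x$ unless stated otherwise.
\begin{enumerate}[(E1)]
\item $V_\nu(x)$ has at most $c_\nu(B)$ points of color $B$.
\item Let $\mu\in\br(r)$. At least $\#_\mu(r,B)$ of the $\mu$-targets of color $B$ have label $r$. If $\#_\mu(r,B)\le N$, at most that many have a label $r'\sub r$.
\item Let a target $y$ have a label $r'\sub r$, and let $\#(r,B)=0$. Then $y$ does not have color $B$, and $\#(u,B)=0$ at $y$ for all transitive $u$ with $r'\sub u\sub r$.
\item Let $\kappa$ govern a $\mu$-target $y$. Then $\kappa$ is properly above $\mu$, and every color that is $\kappa$-bounded at $x$ is so at $y$. Every point in $\{y\}\cup V_\kappa(y)$ with a color that is $\kappa$-bounded at $x$ lies in $V_\kappa(x)$.
\item No point is a target of $x$ in two compartments on the same branch.
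\item For every reflexive $r$, the point $x$ is a target of itself with label $r$.
\item $c_\rho$ and $V_\rho$ are the same for all points, and $V_\rho$ contains every point with a $\rho$-bounded color.
\end{enumerate}

\begin{thm}[Model Existence]\label{thm:model}
Take an evident structure. Let $R_r$ relate each point to its targets with label $r$, and let $p$ hold at the points of color $p$. The generated interpretation satisfies the assertions, and every point of color $\psi$ satisfies $\psi$.
\end{thm}

\begin{proof}
The assertions hold by (E6). We use induction on $\psi$. The Boolean cases are clear. Diamonds follow from (E2) and (E5), and $\UM_n$ from (E1) and (E7). For $\Bx r0\chi$, condition (E3) excludes the color $\bar\chi$ at the end of an $r$-edge. By induction on the length, it also excludes $\bar\chi$ at the end of a path of $u$-edges for transitive $u\sub r$.

Let $x$ have color $\Bx qn\chi$, where $n>0$ and $q$ is placed at $\kappa$. Put $B=\bar\chi$. By~\eqref{eq:box}, $B$ is $\kappa$-bounded at $x$. A $q$-edge from $x$ has a label $r\sub q$, so $\kappa\in\br(r)$, and its compartment $\mu$ is comparable with $\kappa$. For each $\mu\in\up\kappa$, at most $\#_\mu(q,B)$ such edges lead to color $B$, by (E2). If $\mu$ is properly below $\kappa$, then $\kappa$ governs the edge, since $\kappa$ is a compartment or $q$ is equivalent to $u_\kappa$. Every other $q$-successor is reached by a path of $u$-edges with $u\sub q$ transitive. Then $u\sub u_\kappa$, so $\kappa$ governs each edge of the path.

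By (E4), $B$ stays $\kappa$-bounded along a path governed by $\kappa$. By (E4) applied backwards along the path, its last point lies in $V_\kappa(x)$ if it has color $B$. So by (E1) and~\eqref{eq:box}, at most $n$ of the $q$-successors of $x$ have color $\bar\chi$. The others satisfy $\chi$.
\end{proof}

Targets will be obtained from witnesses in $\mathcal M$. For a state $d$ and a compartment $\mu$, choose a set $W_\mu(d)\subseteq Y_\mu(d)$ as follows. For each color $B$ and each $r$ with $\mu\in\br(r)$, it contains $\#_\mu(r,B)$ many $r$-successors of $d$ of color $B$. It also contains $d$ if $d\in Y_\mu(d)$. We can keep its size below a number $b$ that is exponential in the input size. Label $y\in W_\mu(d)$ with all $r$ such that $\mu\in\br(r)$ and $y$ is an $r$-successor of $d$.

\begin{lem}\label{lem:wit}
Conditions \emph{(E2)} and \emph{(E3)} hold for the type of $d$ if the members of $W_\mu(d)$ are replaced by distinct points with the same types and labels. If $\kappa$ governs $y\in W_\mu(d)$, then $dT_\kappa y$ and $\kappa$ is properly above $\mu$.
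\end{lem}

\begin{proof}
The first claim holds because $\mathcal M$ satisfies the assertions. The second is clear for a compartment $\kappa$ properly above $\mu$. If $y$ has a label $r\sub u_\kappa$, then $dT_\kappa y$. Both $\kappa$ and $\mu$ lie on $\br(r)$, and $y\notin T_\mu(d)$, so $\kappa$ is properly above $\mu$.
\end{proof}

\subsection{Quasi-evidence}

For the rest of this section the signature is plain. We now let points borrow part of their data. A \emph{partial point} $x$ has a type, a nonempty set of \emph{open} nodes closed under ancestors, and a set $V_\nu(x)$ of partial points for each open $\nu$.

A \emph{pattern at $\mu$} consists of a type $\tau$ and sets $(V_\nu)_{\nu\in\up\mu}$ of partial points satisfying (E1). The type and the sets of a partial point must form a pattern at each of its open nodes. An \emph{expansion} of a pattern at $\mu$ extends it to a pattern at each child of $\mu$. If $\mu$ is a compartment, it also provides labeled $\mu$-targets. These must be open at the nodes governing them and satisfy (E2)--(E4) together with the following conditions.
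\begin{enumerate}[(Q1)]
\item If $\mu$ is inner, every target that is open at $\mu$ has a color that is $\mu$-bounded in $\tau$, and lies outside $V_\mu$.
\item If $\mu$ is a leaf and a child of $\rho$, some target of type $\tau$ is labeled with all reflexive $r$ such that $\mu\in\br(r)$.
\end{enumerate}
A \emph{quasi-evident} structure consists of a set of \emph{active} partial points satisfying (E7) and a set of patterns, each with an expansion. The latter set must contain the patterns of the active points and the child patterns of its expansions. All targets must be active.

\begin{thm}[Evidence Completion]\label{thm:completion}
The active points of a quasi-evident structure, with their types, carry an evident structure.
\end{thm}

\begin{proof}
Going down $F$, we give each active $x$ a pattern at every node. At an open node it is the pattern of $x$. At any other node it is the child pattern in the expansion of the pattern assigned to the parent node. These patterns define the sets $V_\nu(x)$, from which we drop inactive points. Their expansions define the targets of $x$. Then (E1)--(E4) and (E7) hold.

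Suppose $y$ is a target of $x$ in a compartment $\mu$ and in a lower one. Then $\mu$ governs $y$ in the lower compartment, so $y$ is open at $\mu$. By (Q1), $y$ has a $\mu$-bounded color and is outside $V_\mu$. This contradicts (E4), so (E5) holds.

Finally, let $\mu$ be a leaf child of $\rho$, and let $y$ be the target given by (Q2). We exchange $x$ and $y$ in the set of $\mu$-targets of $x$. They have the same type, no node governs these targets, and $\mu$ is the only compartment on its branch. So all conditions are preserved. By Lemma~\ref{lem:tree}, doing this for all $x$ and $\mu$ establishes (E6).
\end{proof}

\subsection{Control}\label{sec:control}

Let $\varphi_0$ hold at a state $z_0$ of $\mathcal M$. We extract a quasi-evident structure from $\mathcal M$.

A state is \emph{$\nu$-rigid} if one of its own colors is $\nu$-bounded at it. Members of $K_\nu(z)$ are $\nu$-rigid, and rigidity is inherited downwards in $F$. An \emph{item} has a state $z$ and a node $\nu$. It is either \emph{thin}, written $(z,\nu)^-$, with open nodes $\up\nu$, or \emph{full}, written $(z,\nu)^+$, with all nodes comparable with $\nu$ open. For $\nu$-rigid $y$ we put $\itm y\nu=(y,\lambda)^+$, where $\lambda$ is the highest node in $\up\nu$ at which $y$ is rigid. All full items below are of this form.

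A \emph{step} leads from an item with state $z$ to $\itm y\nu$, where $\nu$ is open and $y\in K_\nu(z)$. The \emph{closure} $\Cl(i)$ is the set of items reachable from $i$ in zero or more steps. A state that is rigid at two siblings but not at their parent yields two different items. This prevents steps from alternating between the siblings forever.

\begin{lem}\label{lem:closure}
Every closure has at most $C:=(\ell N|F|+1)^{(2\ell+3)^H}$ items.
\end{lem}

\begin{proof}
Consider shortest paths of steps whose items are full and have nodes in the subtree of $\nu$. Let $D_\nu$ be the maximal number of items on such a path. Steps never lead to a leaf, so we may put $D_\nu=0$ for leaves.

Each step of such a path follows $T_\nu$, so the set of $\nu$-bounded colors grows. It is therefore constant on each of at most $\ell+1$ segments. Let a segment start with state $z$ and contain a later item $(y,\nu)^+$. Then $y\in K_\nu(z)$, so this item is one step away from the start of the segment. Hence at most $2\ell+2$ items on the path have node $\nu$. Consecutive items have comparable nodes, so every maximal run of other items lies in the subtree of a single child $\kappa$. This gives $D_\nu+1\le(2\ell+3)(\max_\kappa D_\kappa+1)$, and so $D_\rho<(2\ell+3)^H$. At most $\ell N|F|$ steps leave any item.
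\end{proof}

A \emph{scope at $\mu$} is a sequence $s=(e_\nu)_{\nu\in\up\mu}$ of items, read from the root downwards, such that $\nu$ is open in $e_\nu$. We write $z_\nu$ for the state of the \emph{entry} $e_\nu$. The empty sequence counts as a prefix of every scope. An item $i$ with state $z$ \emph{passes} $e_\nu$ if
\[
\nu\text{ is open in }i,\qquad z_\nu T_\nu z,\qquad c_\nu(z)=c_\nu(z_\nu),\qquad i\notin\Cl(e_\nu).
\]
We put $i^s=(i,s')$, where $s'$ is the longest prefix of $s$ all of whose entries $i$ passes. A full item $(z,\lambda)^+$ never passes an entry at $\lambda$: the second and third conditions give $z\in K_\lambda(z_\lambda)$, which contradicts the fourth. So for a full item, $s'$ ends properly above its node.

The pairs $x=(i,s')$ are our partial points. They inherit their type and their open nodes from $i$. For open $\nu$, the scope $s_\nu(x)$ is the prefix of $s'$ that ends at $\nu$, if there is one. Otherwise it is $s'$ continued down to $\nu$ with entries $i$. We define
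\[
V(s)=\{(\itm y\nu)^s\mid y\in K_\nu(z_\nu)\}\quad\text{for a scope $s$ at $\nu$},\qquad V_\nu(x)=V(s_\nu(x)).
\]
Thus a point reuses the sets of the entries that it passes, and has sets of its own from there on.

A state $d$ \emph{fits} $s$ if for every entry we have $c_\nu(d)=c_\nu(z_\nu)$, and $d=z_\nu$ or $z_\nu T_\nu d$. A \emph{request} is a pair $(s,\tau)$ such that some state of type $\tau$ fits $s$. We fix such a state $d(s,\tau)$. The pattern of the request consists of $\tau$ and the sets $V(s')$ for the nonempty prefixes $s'$ of $s$. It satisfies (E1). The state of a point $x$ fits each $s_\nu(x)$, so the patterns of $x$ come from requests, which we call the \emph{requests of $x$}.

We expand a request $(s,\tau)$ at $\mu$ as follows. Let $d=d(s,\tau)$.
\begin{itemize}
\item For a child $\kappa$ of $\mu$ we use the request $(s\cdot(d,\kappa)^-,\tau)$.
\item If $\mu$ is a compartment and $y\in W_\mu(d)$, let $\nu$ be the lowest node in $\up\mu$ with $dT_\nu y$. Put $i=\itm y\nu$ if $y\in K_\nu(d)$, and $i=(y,\nu)^-$ otherwise. Then $i^s$ is a target, with the labels of $y$.
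\end{itemize}
The request \emph{calls} its child requests and the requests of its targets. Let $i_0=\itm{z_0}\rho$ if $z_0$ is $\rho$-rigid, and $i_0=(z_0,\rho)^-$ otherwise. The \emph{initial point} is $i_0$ paired with the empty sequence. A request is \emph{reachable} if it is obtained from a request of the initial point by repeated calls.

\begin{thm}[Quasi-evidence]\label{thm:quasi}
The patterns of the reachable requests form a quasi-evident structure, whose active points are the initial point and the targets.
\end{thm}

\begin{proof}
If several requests have the same pattern, we keep one of the expansions. Consider a request and a target $x=i^s=(i,s')$ in the notation above. Lemma~\ref{lem:wit} gives (E2) and (E3). It also shows that a node $\kappa$ governing $x$ lies in $\up\nu$. So $x$ is open at $\kappa$, and the colors that are $\kappa$-bounded at $d$ are so at $y$. Call these colors \emph{counted}, and let $V_\kappa$ be the set in the pattern of the request. Note that $K_\kappa(d)\subseteq K_\kappa(z_\kappa)$.

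Suppose $y$ has a counted color. Then $y$ lies in $K_\nu(d)$ and in $K_\kappa(d)$, so $i=\itm y\nu=\itm y\kappa\in\Cl(e_\kappa)$. Hence $s'$ ends properly above $\kappa$, and $x\in V_\kappa$.

Next consider $V_\kappa(x)$. If $s'$ has an entry at $\kappa$, this set is $V_\kappa$. Otherwise let $e_\lambda$, with $\lambda\in\up\kappa$, be the first entry of $s$ that $i$ does not pass. A member of $V_\kappa(x)$ has an item $j=\itm w\kappa$ with $w\in K_\kappa(y)$. Since $j\in\Cl(i)$, this member is $j^{s'}$. If it has a counted color, then $w\in K_\kappa(d)$, so $j^s\in V_\kappa$ as before. It remains to show $j^s=j^{s'}$, for which it suffices that $j$ does not pass $e_\lambda$. We have $z_\lambda T_\lambda y\,T_\lambda w$, and $\lambda$ is open in $i$. So $i$ fails to pass because $c_\lambda(y)\ne c_\lambda(z_\lambda)$ or because $i\in\Cl(e_\lambda)$. In the first case $c_\lambda(w)\neq c_\lambda(z_\lambda)$ by monotonicity. In the second, $j\in\Cl(e_\lambda)$. This proves (E4).

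For (Q1), let $\mu$ be an inner compartment, so that the setting is fine. If $x$ is open at $\mu$, then $i$ is full and $y\in K_\nu(d)$. So $y$ has a color that is $\mu$-bounded at $d$. Since $y\notin T_\mu(d)$, we have $y\notin K_\mu(d)=K_\mu(z_\mu)$, and hence $x\notin V_\mu$. Condition (Q2) holds since in its situation $d\in W_\mu(d)$.

Finally, $c_\rho$ and $K_\rho$ do not depend on the state, and no item $\itm y\rho$ passes an entry at $\rho$. An active point with a $\rho$-bounded color has such an item. This gives (E7).
\end{proof}

\subsection{Termination}

Let $L=\ell|\Theta|$. A vector $c_\kappa$ can strictly decrease at most $L$ times. For an item $e$ we write $c_\kappa(e)$ for the vector of its state.

Let $s$ be a scope and $\kappa$ a child of its last node, or let $s$ be empty and $\kappa=\rho$. The \emph{initial entries} for $s$ and $\kappa$ are the items $(d(s,\tau),\kappa)^-$ and the last entry of $s$. For empty $s$, the only initial entry is $i_0$. There are at most $t+1$ initial entries, and the requests of the initial point use no others.

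\begin{lem}\label{lem:origin}
Let $(s_1,\tau_1)$ call $(s_2,\tau_2)$. Let $s\cdot e$ be a prefix of $s_2$, where $e$ is a non-initial entry at $\kappa$. Then $s_1$ has a prefix $s\cdot e'$ at $\kappa$ such that $c_\kappa(e)\le c_\kappa(e')$ and
\begin{enumerate}[\em(a)]
\item $e\in\Cl(e')$, or
\item $c_\kappa(e)\ne c_\kappa(e')$ and $e$ is the item of a target of $(s_1,\tau_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s\cdot e$ is a prefix of $s_1$, take $e'=e$. Otherwise, since $e$ is not initial, $s_2$ is a scope of a target $(e,s)$. Let $y$ and $\nu$ be the state and node used to define this target. Then $\kappa\in\up\nu$. This is clear if $e$ is thin. If $e$ is full, it holds because $s$ ends properly above the node of $e$. So $s_1$ has an entry $e'$ at $\kappa$ whose state is $T_\kappa$-related to $y$, and $e$ does not pass $e'$. This yields (a) or (b).
\end{proof}

\begin{prop}\label{prop:size}
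At most $Z^{(L+2)^{H+1}}$ scopes occur in reachable requests, where $Z=5|F|tbC$.
\end{prop}

\begin{proof}
We compute a bound $m_\nu$ on the number of such scopes that extend any given scope at $\nu$. For leaves, $m_\nu=1$. Fix a scope $s$ at $\nu$ and a child $\kappa$. By Lemma~\ref{lem:origin}, every entry that follows $s$ at $\kappa$ arises from an initial entry by transitions of the forms (a) and (b). At most $L$ of them are of form (b), and each of these has at most $m_\kappa tb$ possible results. Consecutive transitions of form (a) stay within one closure. So the number of entries is at most
\[
(t+1)\,C\sum_{j\le L}(m_\kappa tbC)^j\le 4tC(m_\kappa tbC)^L .
\]
Multiplying by $m_\kappa$, summing over the children and counting $s$ itself, we may take $m_\nu=(Z\max_\kappa m_\kappa)^{L+1}$. The same estimate applies to the empty sequence. The claim follows after $H+1$ iterations.
\end{proof}

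Each scope contributes at most $tb$ targets. So by Theorems~\ref{thm:model}, \ref{thm:completion} and~\ref{thm:quasi}, a satisfiable input of size $n_0$ has a model of size at most
\[
2^{\,\mathrm{poly}(n_0)\,(2\ell+3)^H(L+2)^{H+1}} .
\]
For unary grades, and in the coarse setting, $L$ is polynomial in $n_0$. The bound is then exponential for fixed rank. In all cases $L\le2^{\mathrm{poly}(n_0)}$ and $H\le n_0$, so the bound is at most doubly exponential. Guessing and checking a model proves the upper bounds in Theorem~\ref{thm:compl}(1), (2) and~(4).

\begin{prop}
For fixed rank and binary grades, satisfiability is in \EXPSP.
\end{prop}

\begin{proof}
We first bound the length of a repetition-free sequence of calls that starts at a request of the initial point. Let $a_\nu$ bound the number of its positions whose scopes extend any given scope at $\nu$. For leaves, $a_\nu=t$. Fix $s$ at $\nu$ and a child $\kappa$, and consider the positions whose scope continues $s$ with an entry at $\kappa$. At most $(t+1)a_\kappa$ of them have an initial entry. By Lemma~\ref{lem:origin}, each of the others directly follows another of these positions, via (a) or (b). So the positions form at most $(t+1)a_\kappa$ runs, each with at most $(L+1)C$ different entries. Hence we may take
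\[
a_\nu=t+|F|(t+1)(L+1)C\max_\kappa a_\kappa^2 .
\]
The same holds for the empty sequence. For fixed $H$, the resulting length bound is exponential.

The procedure guesses a partial point of color $\varphi_0$, together with exponentially many auxiliary points, and calls itself on the patterns of that point. A call on a pattern that is already on the stack returns at once. Any other call guesses exponentially many new partial points and an expansion, referring only to new points and points on the stack. It checks the conditions on expansions, and checks (E7) for the targets. It then recurses on the child patterns and on the patterns of the targets. The procedure rejects if the stack depth exceeds the length bound.

Take an accepting run, and regard points guessed in different calls as different. Choosing one expansion for each pattern gives a quasi-evident structure. So the procedure is sound.

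If $\varphi_0$ is satisfiable, the procedure can follow Section~\ref{sec:control}, reusing every point that is already on the stack. The requests on the stack then form a repetition-free sequence of calls. The expansion of $(s,\tau)$ refers, directly or through the sets $V_\nu$, only to points $(j,s')$ of the following form: $s'$ is a prefix of $s$, and $j$ lies in the closure of an entry of $s$, of a new entry $(d,\kappa)^-$, or of the item of a target. By Lemma~\ref{lem:closure}, there are only exponentially many such points. Savitch's theorem completes the proof.
\end{proof}

\section{Adding Unrestricted Reflexivity}

\begin{exa}
Let $u$ and $v$ be unrelated roles that are reflexive, transitive and graded. The signature is tame but not plain. Require every state to have exactly one $u$-successor satisfying $p$ and one violating $p$, and exactly two $v$-successors satisfying $p$ and one violating $p$. Then $u$ and $v$ are equivalence relations. The number of states satisfying $p$ equals both the number of other states and twice that number. So there are models, but all of them are infinite.
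\end{exa}

We therefore replace finite models by models generated by edges of finite treewidth. Let $\Sigma$ be any tame signature, and let $\varphi_0$ hold at $z_0$ in $\mathcal M$. We use the fine setting.

\subsection{Extending Items}

The \emph{kind} of a state $z$ consists of its type and the set of nodes $\nu$ with $zT_\nu z$. There are finitely many kinds. In the spirit of the kings of two-variable logic~\cite{GKV}, we treat states of a rare kind like constants. A kind is \emph{$\nu$-rare at $z$} if it occurs only finitely often in $T_\nu(z)$. Let $J_\nu(z)$ be the finite set of states in $T_\nu(z)$ whose kind is $\nu$-rare at $z$. It contains $K_\nu(z)$.

The \emph{context} $\gamma_\nu(z)$ lists, for each $\lambda\in\up\nu$, the set of $\lambda$-rare kinds at $z$ and the set $J_\lambda(z)$. The \emph{$\nu$-class} of $z$ consists of all states with the same kind and the same context $\gamma_\nu$. These states have the same sets $K_\lambda$ for $\lambda\in\up\nu$. We call $z$ \emph{$\nu$-special} if its own kind is $\nu$-rare at $z$ or its $\nu$-class is finite. This property depends only on the class, is inherited downwards in $F$, and holds for all members of a set $J_\nu(z')$.

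We redefine $\itm y\nu$. If $y$ is $\nu$-special, it is $(y,\lambda)^+$ for the highest $\lambda\in\up\nu$ at which $y$ is special. Otherwise it is $(y^*,\nu)^-$, where $y^*$ is a fixed representative of the $\nu$-class of $y$. All items in this section are of this form. Steps and closures are defined as before, with $J_\nu$ in place of $K_\nu$.

Suppose that in each class one member has been chosen as its \emph{donor}. A \emph{move} leads from an item with state $z$ to
\begin{enumerate}[(i)]
\item an item $\itm y\nu$, where $\nu$ is open and $y\in T_\nu(z)$, or
\item the item $\itm d\kappa$, where $\kappa$ is not open, its parent $\nu$ is open, and $d$ is the donor of the $\nu$-class of $z$.
\end{enumerate}
In case (ii), $z$ is not $\nu$-special. So its $\nu$-class is infinite, and $\itm d\kappa$ has node $\kappa$.

\begin{lem}\label{lem:koenig}
For every choice of donors, there is no infinite repetition-free sequence of moves.
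\end{lem}

\begin{proof}
Suppose there is one. Say that it \emph{settles} at $\nu$ if almost all its items have a node in the subtree of $\nu$ and the same context $\gamma_\nu$. It settles at $\rho$. We show that if it settles at $\nu$, it settles at a child of $\nu$. This is absurd, since $F$ is finite.

In the settled part, $\nu$ is always open. So an item with node $\nu$ is reached by a move (i), which follows $T_\nu$. Its state is a representative of one of the finitely many classes with the given context, or a member of a finite one among these classes, or a member of the set $J_\nu$ of that context. Hence only finitely many items have node $\nu$. Likewise, only finitely many items arise from donors of $\nu$-classes.

After all these items, the nodes lie properly below $\nu$, and consecutive nodes lie in the subtree of the same child $\kappa$. Each move now preserves $\gamma_\kappa$, or follows $T_\kappa$ and then possibly passes to a state with the same $\gamma_\kappa$. Along $T_\kappa$ the set of $\kappa$-rare kinds grows. While it is constant, the finite set $J_\kappa$ shrinks. So $\gamma_\kappa$ is eventually constant.
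\end{proof}

By K\"onig's lemma, all closures are finite. Let $\Cl_\nu(z)$ be the union of the sets $\Cl(\itm y\lambda)$ for $\lambda\in\up\nu$ and $y\in J_\lambda(z)$. It is finite, consists of full items, and depends only on $\gamma_\nu(z)$. We now choose the donor of every infinite $\nu$-class so that it is not the state of an item in $\Cl_\nu(z)$, where $z$ is any member of the class.

Next, let $i$ be an item with state $z$, and let $\mu$ be open in $i$ with parent $\nu$. For each $y\in W_\mu(z)\setminus J_\nu(z)$, choose a state $y'\in T_\nu(z)$ of the same kind as $y$ that is not the state of an item in $\Cl(i)$. This is possible because the kind is not rare. We call $\itm{y'}\nu$ the \emph{substitute} of $y$.

Let $\mathcal I$ be the set of items reachable from $\itm{z_0}\rho$ by steps, moves to substitutes and moves of form (ii). Again by Lemma~\ref{lem:koenig} and K\"onig's lemma, $\mathcal I$ is finite.

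\subsection{Unraveling}

\begin{thm}\label{thm:tw}
There is a countable evident structure with a point of color $\varphi_0$ in which the graph joining each point to its targets has finite treewidth.
\end{thm}

\begin{proof}
Each point will have a kind. A \emph{placement} for an item $i$ is a kind-preserving map $\pi$ from $\Cl(i)$ to points with two properties. First, distinct items with comparable nodes have distinct images. Second, if $j\in\Cl(i)$ has state $w$ and $\lambda$ is open in $j$, then
\begin{equation}\label{eq:place}
V_\lambda(\pi j)=\{\pi\itm y\lambda\mid y\in K_\lambda(w)\}.
\end{equation}
A \emph{job} $(i,\pi,U)$ has the task of providing the point $\pi i$ with targets at the nodes in $U$, all of which are open in $i$. Whenever we create a new point as the image of an item $j$, we define its sets by~\eqref{eq:place}. We also create a job for it, consisting of $j$, the restriction of the placement to $\Cl(j)$, and all open nodes of $j$.

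We begin with a placement of $\itm{z_0}\rho$ on new points, and process all jobs in a fair order. Let $(i,\pi,U)$ be a job, let $z$ be the state of $i$, and put $x=\pi i$. For each $\mu\in U$ with parent $\nu$ and each $y\in W_\mu(z)$, we give $x$ a $\mu$-target with the labels of $y$:
\begin{enumerate}[(1)]
\item If $y\in J_\nu(z)$, the target is $\pi\itm y\nu$.
\item If $y\notin J_\nu(z)$ and $y=z$, the target is $x$.
\item Otherwise let $j$ be the substitute of $y$. Let $\pi'$ be the placement for $j$ that agrees with $\pi$ on the full items of $\Cl(i)$ and uses new points elsewhere. The target is $\pi'j$, which is new.
\end{enumerate}

Moreover, let $\kappa$ be a node that is not open in $i$ and has its parent $\nu$ in $U$. Let $j=\itm d\kappa$ be given by move (ii). Then $j\notin\Cl_\nu(z)$. Let $\pi'$ agree with $\pi$ on $\Cl_\nu(z)$, map $j$ to $x$, and use new points on the rest of $\Cl(j)$. Let $U'$ be the set of open nodes of $j$ in the subtree of $\kappa$. We define $V_\lambda(x)$ for $\lambda\in U'$ by~\eqref{eq:place} and create the job $(j,\pi',U')$.

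This $\pi'$ is a placement. Equation~\eqref{eq:place} holds at $x$ for $\lambda\in\up\nu$ because $d$ and $z$ are in the same $\nu$-class. An item of $\Cl_\nu(z)$ whose node is comparable with $\kappa$ is open at $\kappa$. Its image is therefore not $x$, whose set $V_\kappa$ was undefined until now. In the limit, every point has exactly one job responsible for each node.

We check evidence. Condition (E1) follows from~\eqref{eq:place}. Distinct members of $W_\mu(z)$ receive distinct targets, so Lemma~\ref{lem:wit} gives (E2) and (E3).

For (E4), a governing node $\kappa$ lies in $\up\nu$, and bounded colors stay bounded because $zT_\kappa y$. If $y$ has a color that is $\kappa$-bounded at $z$, we are in case~(1), with $y\in K_\kappa(z)$ and $\itm y\nu=\itm y\kappa$. So the target lies in $V_\kappa(x)$. The condition on the set $V_\kappa$ of the target is trivial in case~(2). In cases (1) and~(3), the members of $K_\kappa(y)$, respectively $K_\kappa(y')$, with such a color lie in $K_\kappa(z)$. On their items, $\pi'$ agrees with $\pi$. So~\eqref{eq:place} gives (E4).

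All placements agree on the items $\itm y\rho$ with $y\in J_\rho(z_0)$, and no other item has a $\rho$-bounded color. This gives (E7).

In case (1), the target is $x$ exactly if $\itm y\nu=i$, which holds exactly if $y=z$. So $x$ is its own $\mu$-target if and only if $z\in Y_\mu(z)$. This depends only on the kind of $x$, and holds for exactly one compartment on each branch. We obtain (E6), and (E5) for the target $x$.

Suppose another point is a target of $x$ in a compartment $\mu$ and in a lower compartment $\mu'$. Let $\nu$ and $\nu'$ be their parents. Let $z,\pi$ and $z',\pi'$ be the states and placements of the responsible jobs. The second job equals the first, or descends from it through donors of classes at or below $\mu$. So $\gamma_\mu(z)=\gamma_\mu(z')$, and $\pi$ and $\pi'$ agree on $\Cl_\mu(z)$. A target from case~(3) is used only once by $x$. Hence the point is $\pi\itm y\nu=\pi'\itm{y'}{\nu'}$ for some $y\in J_\nu(z)\setminus T_\mu(z)$ and $y'\in T_\mu(z')$. The common kind of $y$ and $y'$ is $\nu$-rare at $z$, hence $\mu$-rare at $z$ and at $z'$. Thus $y'\in J_\mu(z')=J_\mu(z)$, and $\itm{y'}{\nu'}=\itm{y'}\mu\in\Cl_\mu(z)$. Since $\pi$ is a placement, $y=y'\in T_\mu(z)$. This contradiction proves (E5).

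Finally, arrange the jobs in a tree according to their creation, below a root whose bag is the range of the first placement. The bag of a job consists of the ranges of its placement and of all placements built while processing it. Each point in a bag is new or lies in the parent bag, and the bag of a job contains $x$ and the targets it assigns. So this is a tree decomposition. All items involved belong to $\mathcal I$, so a bag has at most $(1+|F|(b+1))\,|\mathcal I|$ points.
\end{proof}

We conclude with a standard argument by two enumerations (compare~\cite{RG}). Courcelle~\cite{Courcelle} proved that, given $w$ and a monadic second-order sentence over a finite relational vocabulary, one can decide whether the sentence has a countable model of treewidth at most $w$. There is such a sentence saying that the relations $R_r$ contain the required loops and that the interpretation they generate satisfies $\varphi_0$ somewhere. By Theorems~\ref{thm:model} and~\ref{thm:tw}, $\varphi_0$ is satisfiable if and only if the test succeeds for some $w$. So satisfiability is semi-decidable. Unsatisfiability is semi-decidable because the logic translates into first-order logic. This proves the positive half of Theorem~\ref{thm:dich}.

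\section{Lower Bounds}

In the following reductions, propositional variables encode a finite amount of data at each state. All requirements are imposed on every state by means of $\UM_0$, except those stated for the initial state.

\subsection{Undecidability}

\begin{thm}
If $\Sigma$ is not tame, satisfiability over $\Sigma$ is undecidable.
\end{thm}

\begin{proof}
Take a connected $X$ such that $\mathrm{Tr}\,X$ has two inequivalent maximal elements $u$ and $v$. There are $q_1,\dots,q_m\in X$ and roles $p_0=u,p_1,\dots,p_m=v$ with $p_{i-1},p_i\sub q_i$ for $1\le i\le m$. By maximality, no transitive subrole of any $q_i$ is above both $u$ and $v$.

We use finite automata with two one-way heads, both starting at position $0$ of an infinite word. It is undecidable whether such an automaton has an infinite run on some word (compare~\cite{Rosenberg}). Indeed, by keeping its heads one configuration apart, it can check that the word lists the computation of a given Turing machine, and stop at an error or a halting configuration. We may assume that the control state records the time and both head positions modulo~$4$. By moving one head at a time and inserting idle steps, we may also assume that a head advances only when its position has the same parity as the time.

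Let $r_j=u$ for even $j$ and $r_j=v$ for odd $j$. We use mutually exclusive marks $\mathsf C_j,\mathsf H^1_j,\mathsf H^2_j,\mathsf Z_j$ for control, heads and tape, with indices modulo $4$. For a mark $\alpha$, put
\[
\mathrm{one}(\alpha)=\bigwedge_{i=1}^m\Bx{q_i}1\neg\alpha,\qquad
\mathrm{link}(\alpha,\psi)=\bigwedge_{i=0}^m\Dm{p_i}0(\alpha\land\psi).
\]
If a state satisfies $\mathrm{one}(\alpha)$, it has at most one $u$-successor and at most one $v$-successor marked $\alpha$. If it also satisfies $\mathrm{link}(\alpha,\psi)$, the witnesses for $p_{i-1}$ and $p_i$ coincide for each $i$. The resulting \emph{linked} state is a successor for both $u$ and $v$. We impose three requirements.
\begin{itemize}
\item A state marked $\mathsf Z_j$ carries a letter and satisfies $\Dm{r_j}0\mathsf Z_{j+1}$.
\item A state marked $\mathsf H^e_j$ carries a letter $a$ and a residue $g$ modulo $4$. It satisfies $\mathrm{link}(\mathsf Z_g,a)$, $\Dm{r_j}0\mathsf H^e_{j+1}$, and $\mathrm{one}(\mathsf Z_{j'})$ for all $j'$.
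\item A state marked $\mathsf C_j$ carries a transition for time $j$. For $e=1,2$ it satisfies $\mathrm{one}(\mathsf H^e_{j'})$ for all $j'$, and $\mathrm{link}(\mathsf H^e_j,\psi_e)$. Here $\psi_e$ specifies the letter and position residue of head $e$ in that transition. It also has an $r_j$-successor marked $\mathsf C_{j+1}$ whose transition starts where its own ends.
\end{itemize}
The initial state is marked $\mathsf C_0$, carries a transition from the start state of the automaton, and satisfies $\Bx{q_1}1\neg\mathsf Z_0$.

Given a model, follow the third requirement from the initial state to obtain control states $y_0,y_1,\dots$. Let $h^e_n$ be the head state linked to $y_n$, and $w^e_n$ the tape state linked to $h^e_n$. Both $w^1_0$ and $w^2_0$ are $u$-successors of $y_0$, so they are the same state $z_0$. Follow the first requirement to obtain $z_0,z_1,\dots$. Let $k=k_e(n)$ be the position of head $e$ after the first $n$ transitions, and let $k'=k_e(n+1)$. We show $w^e_n=z_k$ by induction on $n$.

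The state $h^e_{n+1}$ and the $r_n$-successor required at $h^e_n$ are $r_n$-successors of $y_n$ with the same mark, so they coincide. Hence $w^e_{n+1}$ is an $r_n$-successor of $h^e_n$ marked $\mathsf Z_{k'}$. So is $z_{k'}$, because either $k'=k$, or $k'=k+1$ and $r_k=r_n$. Thus $w^e_{n+1}=z_{k'}$. The transitions therefore form a run on the word spelled by $z_0,z_1,\dots$.

Conversely, given an infinite run, take four disjoint chains $(y_n)$, $(h^1_n)$, $(h^2_n)$, $(z_n)$ with the corresponding marks and data. In each chain, join element $n$ to element $n+1$ by $r_n$. Join $y_n$ to $h^e_n$, and $h^e_n$ to $z_{k_e(n)}$, by all the $p_i$. Add loops for the reflexive roles and take the generated interpretation. All diamonds hold. A path that witnesses a $q_i$-successor cannot use chain edges of both parities, so it advances by at most one within each chain. So via $q_i$, the state $y_n$ reaches only heads with indices $n,\dots,n+2$. The state $h^e_n$ reaches only tape positions $k_e(n),\dots,k_e(n)+2$, and $y_0$ reaches only tape positions $0,\dots,3$. Hence all boxes hold.
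\end{proof}

This completes the proof of Theorem~\ref{thm:dich}.

\subsection{Nested Transitive Roles}

We use the following tiling problem (see~\cite{BGG}). Given Wang tiles, one of them distinguished, can the square of side $2^K$ be tiled with the distinguished tile in its lower left corner? By the usual encoding of Turing machines, this is \NEXP-hard for $K$ in unary, and \NNEXP-hard for $K=2^n-1$ with $n$ in unary. As in~\cite{KP}, we use boxes of grade $1$ to make different paths meet. Our construction is a quadtree, in which only adjacent levels need to be compared.

\begin{prop}
With grades at most $1$ and without nominals, satisfiability is \NEXP-hard for every signature of positive rank, and \NNEXP-hard for chains of transitive graded roles given as part of the input.
\end{prop}

\begin{proof}
Every state carries a level $k\le K$. We need transitive roles $r_0\sub r_k$ and graded roles $g_k$ with $r_k\sub g_k$, for $1\le k\le K$. We also need to be able to speak, at a state of level $k$, of $r_0$-successors of level $k$ and of $r_k$- and $g_k$-successors of level $k-1$.

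In a fixed signature with a transitive $u\sub q\in G$, we take $r_k=u$ and $g_k=q$ for all $k$, and use one variable per level.

For $K=2^n-1$ we take a chain $u_0\sub\dots\sub u_n$ and encode levels by bits $0,\dots,n-1$. Boxes of grade $0$ require $u_j$ to preserve all bits from position $j$ upwards. Let $r_0=u_0$. If the lowest nonzero bit of $k$ is at position $j$, let $r_k=g_k=u_{j+1}$. An $r_k$-successor then has level $k-1$ exactly if its bit $j$ is $0$ and its lower bits are $1$. The requirements below thus depend on $k>0$ only through $j$, and have polynomial size.

Every state also carries one of $48$ marks $\mathsf S(x,y)$, $\mathsf V(x,y)$, $\mathsf H(x,y)$, with coordinates modulo $4$. They stand for squares, vertical segments and horizontal segments. At level $k$ we require the following.
\begin{itemize}
\item A square $\mathsf S(x,y)$ has four \emph{sides}. These are $r_0$-successors of level $k$ marked $\mathsf V(x,y)$, $\mathsf V(x+1,y)$, $\mathsf H(x,y)$ and $\mathsf H(x,y+1)$.
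\item If $k>0$, states have \emph{children}, which are $r_k$-successors of level $k-1$. For $a,a'\in\{0,1\}$, a state $\mathsf S(x,y)$ has children $\mathsf S(2x+a,2y+a')$, a state $\mathsf V(x,y)$ has children $\mathsf V(2x,2y+a)$, and a state $\mathsf H(x,y)$ has children $\mathsf H(2x+a,2y)$.
\item If $k>0$, a square has at most one $g_k$-successor of level $k-1$ with any given mark.
\item If $k=0$, a segment carries one edge color and a square carries one tile. All $r_0$-successors of a square that bear the mark of one of its sides have the color of the corresponding edge of its tile.
\end{itemize}
The initial state is a flagged square $\mathsf S(0,0)$ of level $K$. A flagged square of positive level has a flagged lower left child. A flagged square of level $0$ carries the distinguished tile.

Given a model, we construct for $k=K,\dots,0$ an array of squares of level $k$ and side length $2^{K-k}$. Its squares are marked by their coordinates modulo $4$, and their sides are chosen so that adjacent squares share a side. To pass from $k$ to $k-1$, replace each square by four children and choose any sides for them. Two adjacent children of the same square have chosen the same state as their common side, by the third requirement. Now let two adjacent children have different parents. The parents share a side, and the appropriate child of that side is a $g_k$-successor of both parents. By the third requirement it equals the side chosen by either child. At level $0$ we obtain a tiling, and its corner is flagged.

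Conversely, given a tiling, take all dyadic squares and their sides, with the edges described above. In the fixed signature, interpret every role as the reflexive transitive closure of all edges. In the chain, take the generated interpretation. The states of level $k-1$ reachable from a square of level $k$ are its four children and their twelve sides. These have pairwise different marks, so all requirements hold.
\end{proof}

\subsection{Binary Grades}

\begin{prop}
Let $p\sub u\sub q$, where only $u$ is transitive and only $q$ is graded. Satisfiability over this signature is \EXPSP-hard for binary grades.
\end{prop}

\begin{proof}
Let $M=2^n$. We reduce from the truth of formulas $\forall x_0\exists x_1\forall x_2\cdots\exists x_{M-1}\bigwedge_{j<M}C_j$, where a given circuit computes the three literals of the clause $C_j$ from $j$. This problem is \EXPSP-hard, as one sees by applying the Cook--Levin construction to alternating machines running in exponential time~\cite{CKS}.

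We use disjoint sorts of states. A \emph{cell} carries an address below $M$ and a bit. A \emph{game state} carries a stage $i\le M$ and, if $i>0$, a bit called its move. There are also \emph{pads} of sorts $0,\dots,n$, and two sorts of auxiliary states. Boxes $\Bx p0$ let us pass binary counters from a state to its $p$-successors of a given sort. Circuits are evaluated with additional variables. So the following requirements have polynomial size.
\begin{enumerate}[(1)]
\item A game state of stage $i<M$ has a game state of stage $i+1$ as a $p$-successor. For even $i$ it has one for each move. A game state of stage $i+1$ with move $a$ has the cell $(i,a)$ as a $p$-successor.
\item A game state of stage $i$ starts a $p$-chain of $M$ auxiliary states. The one with number $j$ has a cell with address $j$ as a $p$-successor. If $j\ge i$, it has one for each bit.
\item For each nonzero bit $e$ of its stage, a game state has at least $2^e$ pads of sort $e$ as $q$-successors. At most $2M$ of its $q$-successors are cells or pads.
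\item A game state of stage $M$ starts a $p$-chain of $M$ auxiliary states. The one with number $j$ has a cell $(i,a)$ as a $p$-successor such that $x_i=a$ satisfies $C_j$.
\end{enumerate}
The initial state is a game state of stage $0$.

In a model, (3) leaves a game state of stage $i$ at most $2M-i$ cells as $u$-successors. By~(2), it therefore has exactly one such cell for each address below $i$. Consider a play that follows~(1), with moves $a_0,\dots,a_{M-1}$. Its state of stage $i+1$ has the cell $(i,a_i)$ as a $u$-successor. So every cell with address $i$ that is a $u$-successor of its last state has the bit $a_i$. By~(4), the moves satisfy all clauses. Hence the formula is true.

Conversely, take the tree of a winning strategy and $2M$ cells without successors. Attach the auxiliary chains, using only cells consistent with the moves made so far. Attach $i$ private pads to each game state of stage $i$ by $q$-edges. In the generated interpretation, such a state has exactly $2M-i$ cells and $i$ pads as $q$-successors, and all requirements hold.
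\end{proof}

This signature is tame and plain and has rank $1$. The proof of Theorem~\ref{thm:compl} is complete.

\section{Conclusion}

We have characterized the role signatures over which graded hybrid logic with global modalities is decidable. In particular, the fragment of Kazakov, Sattler and Zolin~\cite{KSZ} remains decidable with nominals, which answers the question in~\cite{KSS}. The fragment is \NNEXP-complete with or without them. So, by the nondeterministic time hierarchy theorem, no calculus for the whole fragment can retain the \NEXP{} bound of~\cite{KSS}. For bounded rank the bound survives if grades are unary or the signature is pure. We have not tried to improve it for rank $0$, where $\mathcal{SHOQ}$ itself is known to be in \textsc{ExpTime} (see~\cite{CEO}).

Three matters remain open. For tame signatures that are not plain, our proof gives decidability but no complexity bound. For binary grades, we have not determined which individual signatures are \EXPSP-hard. Finally, our procedures guess models or expansions, and it would be useful to turn them into a goal-directed tableau calculus.

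\end{document}
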